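\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Gi}{\Gamma_{\rm in}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Gf}{\Gamma_{\rm f}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An Unconditional Inviscid Limit]{An Unconditional Inviscid Limit for the Stationary Navier-Stokes Equations Along a No-Slip Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

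\begin{abstract}
We prove the inviscid limit for 2D, stationary Navier-Stokes flow along a no-slip plate in a duct of any length. The flow is driven by conditions on the total pressure which do not depend on the viscosity. In a straight duct, \emph{every} weak solution converges to the uniform Euler flow, at an algebraic rate, outside a layer which shrinks to the wall. The dissipation and the drag tend to zero, and the vorticity outside the layer is smaller than any prescribed power of the viscosity. No boundary layer is prepared at the inlet, no bound on the velocity is assumed, and reversed flow is allowed. In a convergent duct, where the pressure gradient is favorable, the same holds for every solution whose flux does not degenerate, and we prove that such solutions exist. The proof uses neither an approximate solution nor a linearization.
\end{abstract}

\maketitle

\section{Introduction}

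We study the stationary Navier-Stokes equations for a velocity $\bu=(u,v)$ in the duct $\D:=\{0<x<L,\ 0<y<h(x)\}$:
\begin{align}\label{NS}
\bu\cdot\nabla\bu+\nabla p=\eps\Delta\bu,\qquad \nabla\cdot\bu=0 .
\end{align}
The fluid adheres to a plate $\Sigma:=[a,b]\times\{0\}$, where $0\le a<b\le L$:
\begin{align}\label{noslip}
\bu|_\Sigma=0 .
\end{align}
The plate may be the whole floor of the duct.

Prandtl's description \cite{Prandtl} of the limit $\eps\to0$ makes two assertions. The first is that, as long as the pressure does not rise along the wall, the vorticity stays in a thin layer, and outside that layer the flow is the inviscid one. The second is that the layer has a profile in the variable $y/\sqrt\eps$ which solves the Prandtl equations.

In the steady setting both assertions have been proved for specially prepared solutions, most completely by Iyer and Masmoudi \cite{IM1}, \cite{IM2}. There, one prescribes $\eps$-dependent data which already contain a boundary layer, builds an accurate approximate solution, and finds an exact solution nearby. Two questions are left open by this method. It does not say what happens when the data are fixed, so that the wall has to create the layer. Nor does it describe the other solutions which \eqref{NS} may have at small $\eps$, and which could contain large eddies.

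Our aim is to prove Prandtl's first assertion without these restrictions. We will
\begin{itemize}
\item[(1)] show that in a straight duct, with data independent of $\eps$, \emph{all} solutions converge to the Euler flow;
\item[(2)] obtain solutions which converge to the non-shear Euler flow in a convergent duct of any length, again with data independent of $\eps$.
\end{itemize}

\subsection{The Duct and the Datum}

Fix $L>0$ and $h\in C^\infty([0,L])$ such that
\begin{align}\label{hyp:h}
h'\le0,\qquad h(L)=1,\qquad h\text{ is constant near }x=0\text{ and near }x=L .
\end{align}
The duct is \emph{straight} if $h\equiv1$. Its boundary consists of the floor $\Gf=\{y=0\}$, the ceiling $\Gc=\{y=h(x)\}$, the inlet $\Gi=\{x=0\}$ and the outlet $\Go=\{x=L\}$. The stream function, the vorticity and the excess total pressure are given by
\begin{align*}
\bu=(\psi_y,-\psi_x),\quad \psi|_{\Gf}=0,\qquad \omega:=\Delta\psi=u_y-v_x,\qquad \Phi:=p+\tfrac12|\bu|^2-\tfrac12 .
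\end{align*}
Fix $\kappa>\frac12$. In addition to \eqref{noslip}, we impose
\begin{subequations}\label{BC}
\begin{align}
\bu\cdot n&=0, & \omega&=0 &&\text{on }\Gc\cup(\Gf\setminus\Sigma),\label{BC:slip}\\
v&=0, & \Phi&=0 &&\text{on }\Gi,\label{BC:in}\\
\omega&=0, & \Phi&=\kappa(u-1) &&\text{on }\Go.\label{BC:out}
\end{align}
\end{subequations}
These conditions model the test section of a wind tunnel. The fluid enters horizontally from a reservoir of uniform total pressure; this is a classical boundary condition, see \cite{CMP}. It leaves through a screen with a linear resistance law. For $\kappa=1$, the outlet law reads $p=-\frac12|\bu-(1,0)|^2$. When $0<a<b<L$, reflection in the floor gives the symmetric flow past a finite plate, with both of its edges.

The flux $Q:=\psi|_{\Gc}$ is one of the unknowns, and the fluid may cross the inlet and the outlet in either direction. By a \emph{solution} we mean a weak solution with $\omega\in L^2(\D)$ and $u\in L^2(\Go)$; see Definition \ref{def:sol}. Its drag is
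\begin{align}\label{def:tau}
\tau:=-\lim_{\delta\downarrow0}\ \eps\int_\D\omega\,\p_y\big[\chi(y/\delta)\big],
\end{align}
where $\chi$ is a fixed smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The limit exists by Lemma \ref{lem:drag}. For regular solutions it equals $\eps\int_\Sigma u_y$.

\subsection{The Euler Flow and its Pressure Gradient}

Let $\bu_E=(\p_y\psi_E,-\p_x\psi_E)$ be the potential flow defined by
\begin{align}\label{Euler}
\Delta\psi_E=0,\qquad \psi_E|_{\Gf}=0,\qquad \psi_E|_{\Gc}=1,\qquad \p_x\psi_E|_{\Gi}=0,\qquad \psi_E|_{\Go}=y .
\end{align}
It is smooth in $\overline\D$, by reflection at the corners. It satisfies \eqref{NS} and \eqref{BC} with $\Phi=0$, but it violates \eqref{noslip}. In a straight duct, $\bu_E=(1,0)$. In general,
\begin{align}\label{Euler:sign}
\p_y\psi_E\ge c>0,\qquad \p_x\psi_E\ge0\qquad\text{in }\overline\D .
\end{align}
Both inequalities follow from the maximum principle. Indeed, $\p_y\psi_E$ is positive on $\Gf\cup\Gc$ by Hopf's lemma, equals $1$ on $\Go$, and has zero normal derivative on $\Gi$. The function $\p_x\psi_E$ vanishes on $\Gf\cup\Gi$, equals $-h'\p_y\psi_E\ge0$ on $\Gc$, and has zero normal derivative on $\Go$.

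In particular, $\p_x\p_y\psi_E\ge0$ on the floor. Hence the Euler pressure does not increase along the plate, and \eqref{hyp:h} places us in the regime of a favorable pressure gradient.

\subsection{Main Theorem}

We call a solution \emph{choked} if $Q\le\eps^{1/4}$.

\begin{theorem}[Inviscid Limit]\label{thm:main}
Assume \eqref{hyp:h} and $\kappa>\frac12$, and fix $N\ge2$. There are $\eps_0,C>0$, depending only on $L,h,\kappa,N$, such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(1)] The problem \eqref{NS}, \eqref{noslip}, \eqref{BC} has a solution which is not choked.
\item[(2)] If the duct is straight, no solution is choked.
\item[(3)] Every solution which is not choked has a streamline $\sigma$ from the inlet to the outlet with the properties below. Let $S$ be the part of $\D$ under $\sigma$, let $\Omega$ be the part above it, and set $\Lambda:=\eps^{3/8}|\log\eps|^{3/2}$. The layer $S$ is thin:
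\begin{align}\label{main:layer}
0<\psi|_\sigma\le C\Lambda,\qquad |S|\le C\Lambda^{1/3},\qquad S\subset\{y\le C\Lambda^{1/6}\}.
\end{align}
Outside the layer, the flow is close to the Euler flow:
\begin{gather}
\|\omega\|_{L^\infty(\Omega)}\le\eps^N,\qquad \|\bu-\bu_E\|_{L^2(\Omega)}\le C\Lambda^{1/6},\label{main:outer}\\
|\bu-\bu_E|(x,y)\le C\Lambda^{1/6}y^{-1}\qquad\text{for }y\ge C\Lambda^{1/6}.\label{main:point}
\end{gather}
The dissipation, the drag and the flux satisfy
\begin{align}\label{main:diss}
\eps\int_\D\omega^2\le C\Lambda,\qquad |\tau|+|Q-1|\le C\Lambda^{2/3}=C\eps^{1/4}|\log\eps| .
\end{align}
\end{itemize}
\end{theorem}

\begin{corollary}
In a straight duct, let $\bu^\eps$ be any solution with viscosity $\eps$. As $\eps\to0$, we have $\bu^\eps\to(1,0)$ uniformly on $\overline\D\cap\{y\ge y_0\}$ for every $y_0>0$, and the drag and the dissipation tend to zero.
\end{corollary}

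\begin{remark}
Parts (2) and (3) are proved, with the same constants, for the Navier condition $v=0$, $\eps\omega=\beta u$ on $\Sigma$, for every $\beta\ge0$.
\end{remark}

\begin{remark}
The theorem does not prove Prandtl's second assertion. His theory predicts the size $\sqrt\eps$ for the quantities in \eqref{main:layer} and \eqref{main:diss}, so our exponents are presumably not sharp. We do not describe the flow inside $S$, and in particular we do not show that its kinetic energy is small. We do not exclude choked solutions when the ceiling is curved. Finally, the proof uses the particular end conditions \eqref{BC:in}--\eqref{BC:out}, and does not cover Dirichlet conditions there.
\end{remark}

\subsection{Existing Literature}

For the steady Prandtl equations, global existence under a favorable pressure gradient is due to Oleinik \cite{Oleinik}. Separation under an adverse gradient was established by Dalibard and Masmoudi \cite{DM}.

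For the Navier-Stokes equations with the no-slip condition, the expansion was justified by Guo and Iyer \cite{GI} on short intervals, and by G\'erard-Varet and Maekawa \cite{GVM} near shear layers. Gao and Zhang \cite{GZ1}, \cite{GZ2} treated non-shear Euler flows on short intervals, and concave layers under shear Euler flows on intervals of any length. Iyer and Masmoudi \cite{IM1}, \cite{IM2} obtained validity for all $x>0$ near the Blasius layer, and Gao and Xin \cite{GX} treated an infinite convergent channel. These works are the closest to ours. They give far more information inside the layer, but each of them concerns the solution near a prescribed approximation.

Less is known about arbitrary solutions. Fife \cite{Fife} justified the boundary layer approximation under a priori hypotheses on the solution. Gui, Xie and Xu \cite{GXX} study which steady Euler flows can be vanishing viscosity limits. The background method bounds the drag of a flat plate by a quantity which does not vanish with $\eps$ \cite{KG}. For unsteady flows, Kato's criterion \cite{Kato} is conditional, and the unconditional estimate of Vasseur and Yang \cite{VY} allows an error of order one. We know of no earlier theorem which identifies the inviscid limit of all solutions of a stationary problem in which a no-slip wall creates a boundary layer of order one.

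Several of our tools are borrowed. The maximum principles for $\omega$ and $\Phi$ are central in the work of Gilbarg and Weinberger \cite{GW} and of Amick \cite{Amick}. Integration between streamlines underlies the Prandtl-Batchelor theorem \cite{Batchelor}, and the study of passive scalars in cellular flows in \cite{NPR}. Lemma \ref{lem:half} is in the spirit of De Giorgi's oscillation lemma. Lemma \ref{lem:drag} uses Kato's device of a thin cut-off at the wall, and the existence proof uses the continuation principle of \cite{LS}.

\subsection{Notational Conventions}

An integral with no indicated domain is over $\D$. We write $\|\cdot\|$ for the norm of $L^2(\D)$, and $\|\cdot\|_{\rm out}$ for that of $L^2(\Go)$. The outer normal is $n=(n_1,n_2)$, so that $n_1\ge0$ on $\Gc$ by \eqref{hyp:h}. Constants in $\lesssim$ and $O(\cdot)$ depend only on $L,h,\kappa,N$. We set $\ell:=|\log\eps|$, and $\eps$ is always small relative to these constants.

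\subsection{Overview of Strategy}

The energy identity only gives $\|\omega\|\lesssim\eps^{-1/2}$, so we have neither a bound on the velocity nor any compactness. Even a vanishing dissipation would not identify the limit, since the Euler equations admit steady eddies attached to a flat wall \cite{Sadovskii}.

The first step is to measure distance from the wall by the value of $\psi$. In this variable, vorticity diffuses a distance of about $\sqrt{\eps\K}$ before it is swept out of the duct, where $\K$ bounds the average circulation along streamlines. We prove this with no information on the shape of the streamlines. The point is that $\K$ is essentially $\|\omega\|_{L^1}$, so the energy bound alone makes $\eps\K$ small. It follows that the flow is almost irrotational above a streamline $\sigma$ of small level $\lambda$. Energy can then be lost only by the flux $\lambda$ under $\sigma$. Thus the dissipation is $O(\lambda)$, and the drag is small.

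A small flux under $\sigma$ does not make $S$ small, because $S$ could contain a large eddy. The second step excludes this by the balance of horizontal momentum. By \eqref{Euler:sign} and the end conditions, the outer flow pushes any such eddy downstream, and only the friction of the plate can hold it. Since the friction is small, the Cauchy data of the outer flow on the outlet are close to those of $\bu_E$. The deviation of the outer stream function from the Euler flow is almost superharmonic, and so this information at the outlet controls the whole layer.

Section \ref{sec:form} contains the weak formulation and the energy and momentum identities. Section \ref{sec:abs} proves an abstract decay estimate across streamlines, which is applied to $\Phi$ and $\omega$ in Section \ref{sec:outer}. Section \ref{sec:thin} shows that the layer is thin. Section \ref{sec:exist} constructs a solution which is not choked and concludes the proof. Regularity is treated in Appendix \ref{app}.

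\section{Weak Solutions and Balance Laws}\label{sec:form}

\subsection{Formulation}

In terms of $\psi$, $\omega$ and $\Phi$, the system \eqref{NS} reads
\begin{align}\label{eq:Phi}
\Phi_x=\omega\psi_x+\eps\omega_y,\qquad \Phi_y=\omega\psi_y-\eps\omega_x .
\end{align}
Taking the curl and the divergence, we find
\begin{align}\label{eq:scalar}
\eps\Delta\omega-\bu\cdot\nabla\omega=0,\qquad \eps\Delta\Phi-\bu\cdot\nabla\Phi=\eps\omega^2 .
\end{align}

Let $V$ be the space of all $\psi\in H^1(\D)$ such that $\Delta\psi\in L^2(\D)$, $\psi=0$ on $\Gf$, $\psi$ equals some constant $Q$ on $\Gc$, $\psi_x=0$ on $\Gi$ in the weak sense, and $\psi(L,y)-Qy\in H^1_0(0,1)$. It is a Hilbert space with the norm
\[
\|\psi\|_V^2:=\|\Delta\psi\|^2+\|\psi_y\|_{\rm out}^2 .
\]
By Lemma \ref{lem:V} below, $V_\Sigma:=\{\psi\in V:\psi_y|_\Sigma=0\}$ is a closed subspace, and all the integrals in the next definition converge.

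\begin{definition}\label{def:sol}
For $0\le\beta<\infty$, a solution with friction $\beta$ is a function $\psi\in V$ such that, for all $\phi\in V$,
\begin{align}\label{weak}
\eps\int\omega\Delta\phi+\int\omega\,\bu\cdot\nabla\phi+\kappa\int_{\Go}(u-1)\phi_y+\beta\int_\Sigma u\phi_y=0 .
\end{align}
For $\beta=\infty$, we take $\psi,\phi\in V_\Sigma$ and omit the last term.
\end{definition}

One obtains \eqref{weak} by multiplying \eqref{eq:Phi} by $(\phi_y,-\phi_x)$ and using the boundary conditions. The case $\beta=\infty$ is the problem of Theorem \ref{thm:main}. From now on, a solution may have any $\beta\in[0,\infty]$, and all estimates are uniform in $\beta$.

\subsection{Norms and Embeddings}

We shall use the symmetric boundary form
\begin{align}\label{def:B}
\B(f,g):=\frac12\int_{\Gi}f_yg_y+\frac12\int_{\Gc}(\nabla f\cdot\nabla g)\,n_1+\frac12\int_{\Go}(f_xg_x-f_yg_y),
\end{align}
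and we write $\B(f):=\B(f,f)$.

\begin{lemma}\label{lem:V}
The space $V$ embeds compactly in $H^1(\D)$, and $V\cap H^2(\D)$ is dense in $V$. For $\psi\in V$ and $0<\delta\le1$,
\begin{align}
\|\nabla\psi\|_{L^4(\D)}+\|\nabla\psi\|_{L^2(\p\D)}&\lesssim\|\psi\|_V,\label{emb:1}\\
\|\psi_x\|_{L^2(\{y<\delta\})}&\lesssim\delta\|\psi\|_V+\sqrt\delta\,\|\psi_y-1\|_{\rm out},\label{emb:2}\\
\int\psi_x\Delta\psi&=\B(\psi).\label{Rellich}
\end{align}
\end{lemma}

\begin{proof}
Write $\psi(L,y)-Qy=\sum_{j\ge1}c_j\sin(j\pi y)$, and let $e_0^2:=\sum j^2c_j^2$. Since $Q$ is the mean of $\psi_y$ on $\Go$, we have $|Q|+e_0\lesssim\|\psi\|_V$ and $e_0\lesssim\|\psi_y-1\|_{\rm out}$. Let $\chi_0(x)$ be a cut-off equal to $1$ near $x=L$ and supported in $\{x>0,\ h=1\}$. Set
\[
\psi_1:=\chi_0(x)\sum_{j\ge1}c_je^{-j\pi(L-x)}\sin(j\pi y).
\]
Parseval's identity and Hilbert's inequality $\sum_{i,j}\frac{|a_i||a_j|}{i+j}\le\pi\sum_ja_j^2$ give
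\begin{align}\label{psi1}
\|\nabla\psi_1\|_{L^\infty_xL^2_y}+\|\nabla\psi_1\|_{L^2_xL^\infty_y}+\|\Delta\psi_1\|\lesssim e_0 .
\end{align}
The first two norms control $\nabla\psi_1$ in $L^4(\D)$ and in $L^2(\p\D)$.

The function $\psi_0:=\psi-Q\psi_E-\psi_1$ has zero Dirichlet data on $\Gf\cup\Gc\cup\Go$, and zero Neumann data on $\Gi$. The corners are right angles with flat sides, so reflection gives $\|\psi_0\|_{H^2}\lesssim\|\Delta\psi_0\|\lesssim\|\psi\|_V$. This proves \eqref{emb:1}. Truncating the series gives the density and the compactness.

For \eqref{emb:2}, we use \eqref{psi1} for $\psi_1$, and Poincar\'e's inequality for $\p_x(\psi_0+Q\psi_E)$, which vanishes on the floor. Finally, for $\psi\in V\cap H^2$, we obtain \eqref{Rellich} by integrating
\[
\psi_x\Delta\psi=\nabla\cdot(\psi_x\nabla\psi)-\tfrac12\p_x|\nabla\psi|^2
\]
and noting that $\nabla\psi$ is normal to $\Gf\cup\Gc$. The general case follows by density.
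\end{proof}

\subsection{Energy and Momentum}

Take $\phi=\psi$ in \eqref{weak}. Since $\bu\cdot\nabla\psi=0$, we get
\begin{align}\label{energy}
\eps\|\omega\|^2+\kappa\|u\|_{\rm out}^2\le\kappa Q .
\end{align}
As $Q^2\le\|u\|_{\rm out}^2$, it follows that
\begin{align}\label{energy:2}
0\le Q\le1,\qquad \|u-1\|_{\rm out}^2\le1-Q,\qquad \|\psi\|_V\lesssim\eps^{-1/2}.
\end{align}

The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:reg}
Every solution is smooth in $\overline\D\cap\{y>0\}$, and there is a function $\Phi$ such that \eqref{eq:Phi} and \eqref{BC} hold classically in this set. There is an exponent $A\ge1$, depending only on $L,h,\kappa$, such that
\begin{align}\label{poly}
\|\psi\|_{C^4(\{y\ge\eps^3\})}+\|\Phi\|_{C^2(\{y\ge\eps^3\})}\le\eps^{-A}.
\end{align}
If $\beta=0$, the solution is smooth in $\overline\D$, and $\omega=0$ on $\Gf$.
\end{lemma}

Combining \eqref{eq:Phi} with \eqref{BC}, we obtain
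\begin{align}\label{BC:derived}
\eps\omega_x=u\omega,\quad \Phi_x=\eps\omega_y\quad\text{on }\Gi,\qquad\qquad \p_n\Phi=0\quad\text{on }\Gc\cup\Go .
\end{align}

\begin{lemma}\label{lem:drag}
The limit \eqref{def:tau} exists, and
\begin{align}\label{momentum}
\tau=\B(\psi)+\kappa(1-Q)-\int_{\Gc}\Phi n_1 .
\end{align}
If $\eps\le\mu\le1$ and $\eps\|\omega\|^2\lesssim\mu$, then
\begin{align}\label{drag}
|\tau|\lesssim\mu^{2/3}+\mu^{1/3}(1-Q)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $\rho(y):=\chi(y/\delta)$ with $\delta<\frac12$. We multiply the first equation of \eqref{eq:Phi} by $1-\rho$ and integrate:
\[
\kappa\int_{\Go}(u-1)(1-\rho)+\int_{\Gc}\Phi n_1=\int\omega\psi_x(1-\rho)+\eps\int\omega\rho' .
\]
By \eqref{Rellich}, the right-hand side of \eqref{momentum} is therefore equal to
\begin{align}\label{drag:id}
-\eps\int\omega\rho'+\int\omega\psi_x\rho-\kappa\int_{\Go}(u-1)\rho
\end{align}
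for every such $\delta$. Letting $\delta\downarrow0$ proves \eqref{momentum}.

Under the second hypothesis, $\|\psi\|_V\lesssim(\mu/\eps)^{1/2}$. By \eqref{emb:2} and \eqref{energy:2}, the expression \eqref{drag:id} is bounded by a constant times
\[
\Big(\frac{\eps\mu}\delta\Big)^{1/2}+\frac{\delta\mu}\eps+\Big(\frac{\delta\mu}\eps\Big)^{1/2}(1-Q)^{1/2}.
\]
We choose $\delta=\eps\mu^{-1/3}$.
\end{proof}

\begin{corollary}\label{cor:straight}
In a straight duct, no solution is choked.
\end{corollary}

\begin{proof}
Here $n_1=0$ on $\Gc$, so \eqref{momentum}, \eqref{def:B} and \eqref{energy} give $\tau\ge\kappa(1-Q)-\frac12Q$. If $Q\le\eps^{1/4}$, then \eqref{energy} allows the choice $\mu=\eps^{1/4}$ in \eqref{drag}, and $|\tau|\lesssim\eps^{1/12}$. This is a contradiction for small $\eps$.
\end{proof}

\section{Abstract Decay Across Streamlines}\label{sec:abs}

In this section we fix a solution with $Q>0$, and we set
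\begin{align}\label{def:K}
\K:=1+\|\omega\|_{L^1(\D)}+\|v\|_{L^1(\Go)} .
\end{align}

\subsection{Crossing Streamlines}

We call $t\in(0,Q)$ \emph{admissible} if it is a regular value of $\psi$ and of its restrictions to $\Gi$ and $\Go$. By Sard's theorem, almost every $t$ is admissible. For such $t$, the set $\{\psi=t\}$ is compact and avoids $\Gf\cup\Gc$. It is a finite disjoint union of closed curves and of arcs which end transversally on $\Gi\cup\Go$.

This set separates the floor from the ceiling, so one of its arcs joins $\Gi$ to $\Go$. Let $\sigma_t$ be the lowest such arc, and let $\Omega_t$ be the part of $\D$ above it. No arc under $\sigma_t$ joins the inlet to the outlet. Hence there is a path from the floor to $\sigma_t$ along which $\psi<t$, except at its endpoint. This has two consequences:
\begin{itemize}
\item[(a)] $\nabla\psi$ points into $\Omega_t$ along $\sigma_t$;
\item[(b)] if $t<t'$ are admissible, then $\sigma_{t'}$ lies above $\sigma_t$.
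\end{itemize}
The region $\Omega_t$ may contain eddies, and points at which $\psi<t$.

\begin{lemma}\label{lem:band}
If $0<t<t+\delta<Q$, then $\int_{\{t<\psi<t+\delta\}}|\bu|^2\lesssim\delta\K$.
\end{lemma}

\begin{proof}
The function $F:=\min\{(\psi-t)_+,\delta\}-\delta\psi_E$ vanishes on $\Gf\cup\Gc$, and $|F|\le\delta$. The integral in question equals
\[
\int\nabla\psi\cdot\nabla(F+\delta\psi_E)=-\int\omega F-\int_{\Go}vF+\delta\int_{\Gc\cup\Go}\psi\,\p_n\psi_E .
\]
It remains to note that $|\psi|\le1$ on $\Gc\cup\Go$, by \eqref{energy} and \eqref{energy:2}.
\end{proof}

\subsection{Subsolutions}

\begin{definition}\label{def:sub}
A \emph{subsolution} is a locally Lipschitz function $\theta\ge0$ on $\overline\D\cap\{y>0\}$ such that $u\theta\ge0$ on $\Go$, and
\begin{align}\label{sub}
\eps\int\nabla\theta\cdot\nabla\varphi-\int\theta\,\bu\cdot\nabla\varphi+\int_{\Go}u\theta\varphi\le0
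\end{align}
for every Lipschitz function $\varphi\ge0$ which vanishes near the floor.
\end{definition}

\begin{lemma}\label{lem:sub}
The functions $\Phi_+$ and $|\omega|$ are subsolutions.
\end{lemma}

\begin{proof}
On $\Go$ we have $\omega=0$, and $u>1$ wherever $\Phi>0$. This gives the sign condition. Next, if $\Theta$ is smooth and $\eps\Delta\Theta-\bu\cdot\nabla\Theta\ge0$, then the left-hand side of \eqref{sub}, evaluated at $\Theta$, is at most
\begin{align}\label{sub:bdry}
\eps\int_{\Gc\cup\Go}\varphi\,\p_n\Theta+\int_{\Gi}(u\Theta-\eps\Theta_x)\varphi .
\end{align}
First take $\Theta=G(\Phi)$, where $G$ is smooth, convex, and zero on $(-\infty,0]$. This is allowed by \eqref{eq:scalar}, and \eqref{sub:bdry} vanishes by \eqref{BC:in} and \eqref{BC:derived}. We then let $G$ approximate the positive part.

Now take $\Theta=G(\omega)$ with $G(s)=\sqrt{s^2+r^2}-r$. The first integral in \eqref{sub:bdry} vanishes because $G'(0)=0$. By \eqref{BC:derived}, the second equals $\int_{\Gi}u\,(G(\omega)-\omega G'(\omega))\varphi$. Since $|G(s)-sG'(s)|\le r$, it tends to zero with $r$.
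\end{proof}

\subsection{The Decay Estimate}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:half}
There is a constant $C_0\ge1$ with the following property. Let $t<t'$ be admissible, with $t'-t\ge C_0\sqrt{\eps\K}$. Let $\theta$ be a subsolution with $\theta\le M$ in $\Omega_t$. Suppose that, for some $\eta\ge0$,
\begin{align}\label{mono}
\theta(0,y')\le\theta(0,y)+\eta\qquad\text{whenever }y<y'\text{ and }(0,y)\in\overline{\Omega_t}.
\end{align}
Then $\theta\le\frac12M+\eta$ in $\Omega_{t'}$.
\end{lemma}

\begin{proof}
We may assume $M>0$. Set $\delta:=t'-t$ and $k:=M/2$. Let $R$ be the closed region between $\sigma_t$ and $\sigma_{t'}$.

\emph{Step 1: there is a path in $R$, from the inlet to the outlet, on which $\theta<k$.} Suppose not. Let $O$ be the union of those components of $R\cap\{\theta<k\}$ which meet $\Go$. By our supposition, $O$ does not meet $\Gi$. Define $T:=\theta$ on $O$ and $T:=k$ on $R\setminus O$. Then $T$ is Lipschitz on $R$, and
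\[
0\le T\le k,\qquad T=k\ \text{ on }\Gi\cap R,\qquad T\le\theta\ \text{ on }\Go\cap R .
\]
Fix a nonzero $g_0\in C_c^\infty(0,1)$. Let $g:=g_0((\psi-t)/\delta)$ in $R$, and $g:=0$ elsewhere. This function is smooth, since it vanishes near $\sigma_t\cup\sigma_{t'}$. It satisfies $\bu\cdot\nabla g=0$ in $\D$, and $g_x=0$ on $\Gi$. By Lemma \ref{lem:band} and \eqref{def:K},
\begin{align}\label{g:est}
\int|\nabla g|^2+\int|\Delta(g^2)|+\int_{\Go}|\p_x(g^2)|\lesssim\frac\K\delta .
\end{align}
Along $\Gi\cap R$, the function $\psi$ passes from $t$ to $t'$. Hence, whatever the sign of $u$,
\[
\int_{\Gi}g^2u=\int_{\Gi}g^2\,d\psi=c_0\delta,\qquad c_0:=\int_0^1g_0^2 .
\]

We insert $\varphi=g^2T$ into \eqref{sub}. Since $\theta\nabla T=\frac12\nabla(T^2)$, the last two terms of \eqref{sub} add up to
\[
\frac{k^2}2\int_{\Gi}g^2u+\int_{\Go}g^2u\Big(\theta T-\frac{T^2}2\Big)\ge\frac{c_0}2k^2\delta .
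\]
Here we used that $u\ge0$ at the points of $\Go$ where $\theta>0$. For the first term of \eqref{sub}, we use the identities
\[
\nabla\theta\cdot\nabla T=|\nabla T|^2,\qquad T\nabla\theta=k\nabla\theta-(k-T)\nabla T .
\]
They give
\begin{align*}
\int\nabla\theta\cdot\nabla\varphi&=\int\Big(g^2|\nabla T|^2-2(k-T)g\nabla T\cdot\nabla g\Big)+k\int\nabla\theta\cdot\nabla(g^2)\\
&\ge-k^2\int|\nabla g|^2-k\int\theta\,\Delta(g^2)+k\int_{\Go}\theta\,\p_x(g^2)\ \ge\ -C\frac{k^2\K}\delta,
\end{align*}
by \eqref{g:est} and the bound $0\le\theta\le2k$ in $R$. Thus \eqref{sub} implies $\delta^2\lesssim\eps\K$. This is false if $C_0$ is large enough.

\emph{Step 2: the maximum principle above the path.} We may take the path to be simple, and to meet $\Gi\cup\Go$ only at its endpoints. The part $U$ of $\D$ above it satisfies $\Omega_{t'}\subset U\subset\Omega_t$. Let $k':=k+\eta$, and set $\varphi:=(\theta-k')_+$ in $U$ and $\varphi:=0$ elsewhere. This function is Lipschitz, and it vanishes on $\Gi$ by \eqref{mono}. Since $\theta\nabla\varphi=\nabla(\frac12\varphi^2+k'\varphi)$, the inequality \eqref{sub} becomes
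\begin{align}\label{maxpr}
\eps\int|\nabla\varphi|^2+\frac12\int_{\Go}u\varphi^2\le0 .
\end{align}
Both terms are nonnegative, and so $\varphi=0$.
\end{proof}

\section{Confinement of the Vorticity}\label{sec:outer}

In this section we prove the following.

\begin{proposition}\label{prop:outer}
Every solution which is not choked has an admissible level $\lambda$ such that
\begin{align}\label{lambda}
\sqrt\eps\le\lambda\lesssim\ell\sqrt{\eps\K}\lesssim\ell\eps^{1/4}
\end{align}
and, with $\Omega:=\Omega_\lambda$,
\begin{align}\label{tiny}
|\omega|+|\nabla\omega|\le\eps^N\ \text{ in }\Omega,\qquad |\Phi|\le\eps^N\ \text{ on }\Gc,\qquad |u-1|\le\eps^N\ \text{ on }\Go\cap\overline\Omega .
\end{align}
Moreover,
\begin{align}\label{diss}
\eps\|\omega\|^2+\int_{\Go\setminus\overline\Omega}u^2\lesssim\lambda .
\end{align}
\end{proposition}

Lemma \ref{lem:half} cannot be applied to $|\omega|$ at once. Where the flow is reversed at the inlet, the condition $\eps\omega_x=u\omega$ has the wrong sign for a maximum principle. We therefore treat $\Phi_+$ first, and then use the relation $\Phi_x=\eps\omega_y$ to verify \eqref{mono}.

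\begin{proof}[Proof of Proposition \ref{prop:outer}]
Let $s:=N+A+2$, and let $J$ be the least integer with $2^{-J}\le\eps^{8s+A}$, so that $J\lesssim\ell$. Set $\delta:=C_0\sqrt{\eps\K}\ge\sqrt\eps$. By \eqref{emb:1} and \eqref{energy}, we have $\K\lesssim(Q/\eps)^{1/2}$. Since $Q>\eps^{1/4}$,
\[
J\delta\lesssim\ell(\eps Q)^{1/4}\le\ell\eps^{1/16}Q .
\]
Hence we can choose admissible levels $t_0<t_1<\dots<t_{2J+2}<Q$, with $t_0$ and all the increments in $[\delta,2\delta]$. We put $\lambda:=t_{2J+2}$, and \eqref{lambda} follows.

By \eqref{emb:1}, \eqref{energy:2} and Morrey's inequality, $|\psi|\lesssim(y/\eps)^{1/2}$. Thus $y\gtrsim\eps^2$ on $\sigma_{t_0}$, and therefore in $\Omega_{t_0}$. So \eqref{poly} is available in $\Omega_{t_0}$. A segment in $\overline\D$ which starts in $\overline{\Omega_{t_{j+1}}}$ and leaves $\overline{\Omega_{t_j}}$ must pass from $\sigma_{t_{j+1}}$ to $\sigma_{t_j}$. By \eqref{poly}, we conclude that
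\begin{align}\label{gap}
\text{every such segment is longer than }\eps^{A+1}.
\end{align}

The subsolution $\Phi_+$ vanishes on $\Gi$, so it satisfies \eqref{mono} with $\eta=0$. Starting from \eqref{poly} and applying Lemma \ref{lem:half} $J$ times, we get
\[
\Phi\le\eps^{8s}\qquad\text{in }\Omega_{t_J}.
\]
Let $(0,y)\in\overline{\Omega_{t_{J+1}}}$ and $r:=\eps^{4s}$. By \eqref{gap}, \eqref{poly} and Taylor's formula,
\[
r\Phi_x(0,y)\le\Phi(r,y)+\eps^{-A}r^2\le2\eps^{8s-A}.
\]
By \eqref{BC:derived}, it follows that $\omega_y\le2\eps^{4s-A-1}$ on the segment $\Gi\cap\overline{\Omega_{t_{J+1}}}$. Also, $\omega$ vanishes at the upper end of this segment. So for $y<y'$ on the segment,
\[
-\eps^{3s}\le\omega(0,y')\le\omega(0,y)+\eps^{3s}.
\]

Thus $|\omega|$ satisfies \eqref{mono} with $\eta=\eps^{3s}$, at all levels from $t_{J+1}$ on. Applying Lemma \ref{lem:half} another $J$ times gives
\[
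|\omega|\lesssim2^{-J}\eps^{-A}+\eps^{3s}\lesssim\eps^{3s}\qquad\text{in }\Omega_{t_{2J+1}}.
\]
At any point of $\overline\Omega$, we use Taylor's formula along two transversal segments in $\overline\D$ of length $\eps^s$. By \eqref{gap} and \eqref{poly},
\[
|\nabla\omega|\lesssim\eps^{2s}+\eps^{s-A}\lesssim\eps^{N+2}\qquad\text{in }\Omega .
\]
On $\Gc\cup\Go$ we have $\omega=0$, so the tangential derivative of $\Phi$ is at most $\eps|\nabla\omega|$ in size, by \eqref{eq:Phi}. Integrating from the top of the inlet, we find $|\Phi|\lesssim\eps^{N+2}$ on $\Gc$ and on $\Go\cap\overline\Omega$. Together with \eqref{BC:out}, this proves \eqref{tiny}.

Finally, by \eqref{tiny},
\begin{align}\label{out:u}
\int_{\Go\cap\overline\Omega}u^2=\int_{\Go\cap\overline\Omega}u+O(\eps^N)=Q-\lambda+O(\eps^N).
\end{align}
Inserting this into \eqref{energy} gives \eqref{diss}.
\end{proof}

\section{Thickness of the Layer}\label{sec:thin}

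We now identify the outer flow.

\begin{proposition}\label{prop:thin}
Consider a solution which is not choked, and let $\lambda$ be given by Proposition \ref{prop:outer}. Then \eqref{main:layer}--\eqref{main:diss} hold with $\sigma=\sigma_\lambda$.
\end{proposition}

Throughout the section, $\sigma:=\sigma_\lambda$, and $S$ is the part of $\D$ under $\sigma$. We define the outer flux, the outer stream function, and its deviation from the Euler flow by
\begin{align}\label{def:w}
q:=Q-\lambda,\qquad \Psi:=(\psi-\lambda)\mathbf 1_\Omega,\qquad w:=q\psi_E-\Psi .
\end{align}
The function $w$ is Lipschitz, vanishes on $\Gf\cup\Gc$, and equals $q\psi_E$ on $\overline S$. By \eqref{emb:1} and \eqref{energy:2}, it satisfies $|w|\lesssim\eps^{-1/2}$.

\subsection{Estimates on the Outlet}

\begin{lemma}\label{lem:outlet}
The following estimates hold:
\begin{align}\label{outlet}
|\tau|+(1-q)\lesssim\lambda^{2/3},\qquad \|w\|_{L^\infty(\Go)}+\|w_x\|_{\rm out}\lesssim\lambda^{1/3},\qquad \|v\|_{\rm out}\lesssim1 .
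\end{align}
\end{lemma}

\begin{proof}
We bound the term $\B(\psi)$ in \eqref{momentum} from below. By \eqref{def:B} and \eqref{diss},
\begin{align}\label{B:1}
\B(\psi)\ge\B(\Psi)+\frac12\int_{\Go\setminus\overline\Omega}v^2-C\lambda .
\end{align}

Consider in $\Omega$ the vector field
\[
W:=\p_x\psi_E\,\nabla\psi+\psi_x\nabla\psi_E-(\nabla\psi\cdot\nabla\psi_E)\,(1,0).
\]
Its divergence is $\omega\,\p_x\psi_E$. Its outward flux through $\p\Omega\setminus\sigma$ is $2\B(\psi_E,\Psi)$. On $\sigma$ we have $\nabla\psi=-|\bu|n$ by property (a), where $n$ is the outer normal of $\Omega$. Hence $W\cdot n=-|\bu|\,\p_x\psi_E$ there. It follows that
\begin{align}\label{B:2}
2\B(\psi_E,\Psi)=\int_\sigma|\bu|\,\p_x\psi_E+\int_\Omega\omega\,\p_x\psi_E\ge-C\eps^N,
\end{align}
by \eqref{Euler:sign} and \eqref{tiny}. Since $\B(\psi_E)=0$ by \eqref{Rellich}, and $n_1\ge0$ on $\Gc$, we deduce that
\begin{align}\label{B:3}
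\B(\Psi)=\B(w)+2q\B(\psi_E,\Psi)\ge\frac12\|w_x\|_{\rm out}^2-\frac12\|w_y\|_{\rm out}^2-C\eps^N .
\end{align}
On the outlet, $w_y=q-u\mathbf 1_{\overline\Omega}$. So \eqref{out:u} gives
\begin{align}\label{B:4}
\|w_y\|_{\rm out}^2=q-q^2+O(\eps^N)\le1-Q+C\lambda .
\end{align}

We insert \eqref{B:1}, \eqref{B:3} and \eqref{B:4} into \eqref{momentum}, and use \eqref{tiny} on the ceiling. This yields
\[
\Big(\kappa-\frac12\Big)(1-Q)+\frac12\|w_x\|_{\rm out}^2+\frac12\int_{\Go\setminus\overline\Omega}v^2\le\tau+C\lambda .
\]
On the other hand, \eqref{diss} and \eqref{drag} give $|\tau|\lesssim\lambda^{2/3}+\lambda^{1/3}(1-Q)^{1/2}$. As $\kappa>\frac12$, Young's inequality shows that $|\tau|$ and the three terms on the left are all $O(\lambda^{2/3})$.

The bound on $\|w\|_{L^\infty(\Go)}$ now follows from \eqref{B:4}. The last bound in \eqref{outlet} follows because $v=w_x-q\p_x\psi_E$ on $\Go\cap\overline\Omega$.
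\end{proof}

\subsection{Estimates in the Duct}

\begin{lemma}\label{lem:cap}
The following estimates hold:
\begin{align}\label{cap}
\sup_Sy\lesssim\lambda^{1/6},\qquad \|\nabla w\|^2+|S|\lesssim\lambda^{1/3}.
\end{align}
\end{lemma}

\begin{proof}
Let $\xi$ be a Lipschitz function which vanishes on $\Gf\cup\Gc$. Green's formula and property (a) give
\begin{align}\label{w:eq}
\int\nabla w\cdot\nabla\xi=\int_\sigma\xi|\bu|+\int_\Omega\xi\omega+\int_{\Go}\xi w_x .
\end{align}
We will only use functions $\xi$ with $|\xi|\lesssim1+|w|$. For these, the last two terms are $O(\lambda^{1/3})$, by \eqref{tiny} and \eqref{outlet}.

Let $m$ be the harmonic function with $m=0$ on $\Gf\cup\Gc$, $m_x=0$ on $\Gi$, and $m=C_1\sin(\pi y)$ on $\Go$. It is nonnegative, and it is smooth in $\overline\D$ by reflection. By Hopf's lemma, we can fix $C_1$ so that $m\ge\psi_E$ in $\{y\le\frac12\}$. For $\xi$ as above,
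\begin{align}\label{m:eq}
\int\nabla m\cdot\nabla\xi=\int_{\Go}\xi m_x .
\end{align}
Take $\xi=m$ in \eqref{w:eq} and $\xi=w$ in \eqref{m:eq}. By \eqref{outlet}, we obtain
\begin{align}\label{mass}
\int_\sigma m|\bu|\lesssim\lambda^{1/3}.
\end{align}

The weight $m$ vanishes on the ceiling, and we do not yet know that $\sigma$ stays away from it. We therefore introduce $\zeta:=\min\{w,m\}$, which satisfies
\[
\|\nabla\zeta\|^2=\int\nabla w\cdot\nabla\zeta-\int\nabla m\cdot\nabla(w-m)_+ .
\]
Since $\zeta\le m$, the first integral is at most $C\lambda^{1/3}$, by \eqref{w:eq} and \eqref{mass}. The second is $O(\lambda^{1/3})$, by \eqref{m:eq} and \eqref{outlet}. Hence $\|\nabla\zeta\|^2\lesssim\lambda^{1/3}$.

Let $H:=\min\{\sup_Sy,\frac12\}$. For $0<y<H$, the horizontal line at height $y$ meets $S$. At a point of intersection we have $\zeta=q\psi_E\gtrsim y$, by \eqref{Euler:sign} and because $q\ge\frac12$. The one-dimensional Sobolev inequality gives
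\[
y^2\lesssim\int_0^L\big(\zeta^2+|\zeta||\zeta_x|\big)(x,y)\,dx .
\]
We integrate over $0<y<H$, and use $\|\zeta\|_{L^2(\{y<H\})}\le H\|\zeta_y\|$. The result is $H^3\lesssim H\|\nabla\zeta\|^2$, so that $H\lesssim\lambda^{1/6}$. In particular $H<\frac12$, which proves the first estimate.

We now know that $w=q\psi_E\le m$ on $\sigma$. Taking $\xi=w$ in \eqref{w:eq} and using \eqref{mass}, we get $\|\nabla w\|^2\lesssim\lambda^{1/3}$. The bound on $|S|$ follows, since $|\nabla w|=q|\nabla\psi_E|\gtrsim1$ in $S$.
\end{proof}

\subsection{Closing the Estimates}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
The vorticity is concentrated in the small set $S$, and this improves the bound on $\K$. By \eqref{tiny}, \eqref{diss}, \eqref{outlet} and \eqref{cap},
\[
\K\lesssim1+|S|^{1/2}\|\omega\|\lesssim\lambda^{2/3}\eps^{-1/2},
\]
where we also used $\lambda\ge\sqrt\eps$. Now \eqref{lambda} gives $\lambda^2\lesssim\ell^2\eps^{1/2}\lambda^{2/3}$, that is,
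\[
\lambda\lesssim\eps^{3/8}\ell^{3/2}=\Lambda .
\]
With this, \eqref{main:layer} follows from \eqref{cap}, and \eqref{main:diss} follows from \eqref{diss} and \eqref{outlet}. Let $f:=\psi-\psi_E$. In $\Omega$ we have $\nabla f=-\nabla w-(1-q)\nabla\psi_E$, so \eqref{main:outer} follows from \eqref{tiny}, \eqref{outlet} and \eqref{cap}.

It remains to prove \eqref{main:point}. Take a point at height $y\ge2\sup_Sy$. The part of $\D$ within distance $y/2$ of this point lies in $\Omega$. There, $f$ satisfies $|\Delta f|\le\eps^N$, it is constant on $\Gc$, and $f_x=0$ on $\Gi$. On $\Go$, both $f_y=u-1$ and $f_{yy}=-\eps\omega_x/\kappa$ are $O(\eps^N)$. The local gradient estimate for the Laplacian, with reflection at the corners, gives
\[
|\nabla f|(x,y)\lesssim y^{-1}\|\nabla f\|_{L^2(\Omega)}+\eps^N\lesssim\Lambda^{1/6}y^{-1}.\qedhere
\]
\end{proof}

\section{Existence of a Solution Which is Not Choked}\label{sec:exist}

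Fix a small $\eps$. By Proposition \ref{prop:thin}, the flux of any solution is close to either $0$ or $1$. In particular,
\begin{align}\label{Qgap}
\text{no solution, for any }\beta\in[0,\infty],\text{ has }Q=\tfrac12 .
\end{align}
We use this gap to pass from a frictionless plate to a no-slip plate.

\begin{proposition}\label{prop:exist}
There is a solution with $\beta=\infty$ and $Q\ge\frac12$.
\end{proposition}

We first treat the starting point of the deformation.

\begin{lemma}\label{lem:beta0}
Every solution with $\beta=0$ has $Q=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}, the floor now plays the same role as the ceiling. So \eqref{sub} holds for $\theta=\Phi_+$ with no restriction on $\varphi$ near the floor. Taking $\varphi=\Phi_+$ gives \eqref{maxpr}, and hence $\Phi\le0$.

On the inlet, therefore, $\eps\omega_y=\Phi_x\le0$. As $\omega$ vanishes at both ends of the inlet, it vanishes on the inlet, and thus on all of $\p\D$. By \eqref{eq:scalar} and the maximum principle, $\omega\equiv0$. Then $\Phi\equiv0$, and $u=1$ on $\Go$.
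\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use the finite-dimensional form of the continuation principle of \cite{LS}. It states that if $F:[0,\beta_1]\times\mathbb R^j\to\mathbb R^j$ is continuous and $F(\beta,z)\cdot z>0$ for $|z|=r$, then the zero set of $F$ in $[0,\beta_1]\times\{|z|<r\}$ has a connected subset which meets both $\{\beta=0\}$ and $\{\beta=\beta_1\}$.

Fix $\beta_1<\infty$. Let $V_j\subset V$ be increasing finite-dimensional subspaces with dense union, and consider \eqref{weak} with $\psi,\phi\in V_j$. For $\phi=\psi$, its left-hand side equals
\begin{align}\label{coercive}
\eps\|\omega\|^2+\kappa\|u\|_{\rm out}^2+\beta\int_\Sigma u^2-\kappa Q .
\end{align}
This is positive when $\|\psi\|_V$ is large, uniformly in $j$ and $\beta$. So there are connected sets $\mathcal C_j\subset[0,\beta_1]\times V_j$ of Galerkin solutions, bounded uniformly in $j$, which join $\{\beta=0\}$ to $\{\beta=\beta_1\}$.

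Any sequence of points of $\mathcal C_j$, with $j\to\infty$, has a subsequence which converges weakly to a solution. Indeed, by Lemma \ref{lem:V} the velocities converge in $L^2$ and are bounded in $L^4$. Hence the products $\omega\bu$ converge weakly in $L^{4/3}$, while $\nabla\phi\in L^4$. The other terms of \eqref{weak}, and the flux $Q$, are weakly continuous.

By \eqref{Qgap} and Lemma \ref{lem:beta0}, it follows that for large $j$ we have $Q\ne\frac12$ on $\mathcal C_j$, and $Q>\frac12$ on $\mathcal C_j\cap\{\beta=0\}$. By connectedness, $Q>\frac12$ on all of $\mathcal C_j$. Letting $j\to\infty$, we obtain a solution with friction $\beta_1$ and $Q\ge\frac12$.

Finally, let $\beta_1\to\infty$. These solutions are bounded in $V$. Since \eqref{coercive} vanishes for them, $\int_\Sigma u^2\le\kappa/\beta_1$. A weak limit therefore lies in $V_\Sigma$. It satisfies \eqref{weak} for all $\phi\in V_\Sigma$, and it has $Q\ge\frac12$.
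\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:exist}, part (2) is Corollary \ref{cor:straight}, and part (3) is Proposition \ref{prop:thin}.
\end{proof}

\appendix

\section{Regularity Away From the Floor}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
All function spaces below are local in $\overline\D\cap\{y>0\}$. Near the two upper corners the ceiling is flat, and we extend $\psi-Q$ and $\omega$ across it as odd functions. The identity \eqref{weak} persists, because the even part of a test function contributes nothing. So the corners need no separate treatment.

Take $\phi$ in \eqref{weak} which vanishes near the floor and on $\Gc\cup\Go$. This shows that $\omega\in L^2$ solves
\[
\eps\Delta\omega=\nabla\cdot(\omega\bu),\qquad \omega=0\ \text{ on }\Gc\cup\Go,\qquad \eps\omega_x=u\omega\ \text{ on }\Gi
\]
in the sense of transposition. By the $L^r$ theory for the Laplacian with Dirichlet or conormal conditions, $\omega\in W^{1,r}$ whenever $\omega,\omega\bu\in L^r$ and $1<r<\infty$. Since $\bu\in L^4$, we obtain in turn
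\[
\omega\in W^{1,4/3}\subset L^4,\qquad \omega\in W^{1,2}\subset L^{12},\qquad \omega\in W^{1,3}\subset L^\infty,\qquad \omega\in W^{1,4}.
\]
Thus $\bu\cdot\nabla\omega\in L^2$. Away from the outlet, the equation $\Delta\psi=\omega$ gives $\psi\in H^3$, so that $u\omega\in H^{1/2}(\Gi)$. Hence $\omega\in H^2$.

Test functions supported near a point of the outlet now give
\begin{align}\label{out:reg}
\kappa\psi_{yy}=-\eps\omega_x\qquad\text{on }\Go .
\end{align}
So $\psi\in H^{5/2}(\Go)$, and $\psi\in H^3$ up to the outlet.

Suppose that $\omega\in H^k$ and $\psi\in H^{k+1}$ for some $k\ge2$. Then $\bu\cdot\nabla\omega\in H^{k-1}$ and $u\omega\in H^{k-1/2}(\Gi)$, and therefore $\omega\in H^{k+1}$. By \eqref{out:reg}, we get $\psi\in H^{k+3/2}(\Go)$, and so $\psi\in H^{k+2}$. Smoothness follows by induction.

The vorticity equation is the compatibility condition for \eqref{eq:Phi}, which therefore defines $\Phi$ up to a constant. On $\Gi$ we have $\Phi_y=u\omega-\eps\omega_x=0$, and we choose the constant so that $\Phi=0$ there. Multiplying \eqref{eq:Phi} by $(\phi_y,-\phi_x)$ and comparing with \eqref{weak}, we find
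\[
\int_{\Go}\big(\Phi-\kappa(u-1)\big)\phi_y=0
\]
for all smooth $\phi\in V$ which vanish near the floor. The value of $\phi$ on the ceiling is free, so \eqref{BC:out} follows.

To reach the norms in \eqref{poly}, we use a fixed, finite number of the steps above, on nested neighborhoods of size comparable to $\eps^3$. Each step is a linear elliptic estimate, a Sobolev embedding or a product estimate, and its constant is at most a power of $\eps^{-1}$. The starting norms are $O(\eps^{-1/2})$, by \eqref{energy:2} and \eqref{emb:1}. This gives the bound on $\psi$. The bound on $\Phi$ follows from \eqref{eq:Phi}, upon integrating along horizontal segments from the inlet.

If $\beta=0$, the floor enters \eqref{weak} in the same way as the ceiling, and the argument applies up to the floor.
\end{proof}

\end{document}
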